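\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Homotopy classification of three-component virtual links]{Milnor invariants and the homotopy classification of three-component virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor classified classical links with three components up to link-homotopy.
We solve the corresponding problem for virtual links and virtual string links, where link-homotopy is replaced by self-crossing virtualization.
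The classification uses the triple linking number and six Laurent polynomials, whose Taylor coefficients are Milnor numbers with repeated indices of modified diagrams.
In particular, concordance implies homotopy for three-component virtual string links, and their homotopy classes form a metabelian group which is not nilpotent.
\end{abstract}

\maketitle

\section{Introduction}
In~\cite{M54}, Milnor showed that a classical link with three components is determined up to link-homotopy by its linking numbers and its triple linking number.
In~\cite{HL}, Habegger and Lin proved that link-homotopy classes of classical string links form a nilpotent group, whose elements are distinguished by finitely many of the Milnor numbers of~\cite{M57}.

For the virtual links of Kauffman~\cite{K99} and their welded quotients, link-homotopy is replaced by {\em sv-equivalence}, which allows a classical self-crossing to become virtual.
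The welded theory is well understood.
Audoux, Bellingeri, Meilhan and Wagner~\cite{ABMW2} classified welded string links up to sv-equivalence by Milnor numbers (see also~\cite{MY}), and Audoux and Meilhan~\cite{AM} treated welded links.

The search for Milnor invariants of virtual links began with Dye and Kauffman~\cite{DK}.
Invariants were constructed by Kravchenko and Polyak~\cite{KP}, Kotorii~\cite{Ko}, Chrisman~\cite{C}, and Miyazawa, Wada and Yasuhara~\cite{MWY}.
However, the Milnor invariants of a diagram depend only on its welded class.
In~\cite{ABMW1}, virtual string links up to sv-equivalence were compared with welded ones.
The two theories agree for two components and differ from three components on.
To our knowledge, no classification has been available in the latter range.

In this paper we give the classification for three components.
A virtual string link is determined up to sv-equivalence by its Milnor number $\mu(123)$ and six Laurent polynomials $P_{ij}$, and these invariants satisfy exactly one relation (Theorem~\ref{th-string}).
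The polynomial $P_{ij}$ is a generating function of Milnor numbers of the diagram obtained by lifting the remaining strand above the other two (Proposition~\ref{prop-lift}).
It follows that every class contains a virtual pure braid, and that the theorem of Giffen~\cite{Gi} and Goldsmith~\cite{Go}, that concordance implies homotopy, holds for three-component virtual string links.
For closed links we obtain a complete invariant and an algorithm deciding sv-equivalence (Theorem~\ref{th-link}).

Polynomials which count crossings by a homological index go back to Turaev~\cite{T} and Henrich~\cite{H}; see~\cite{CG,K13,Pe} for further versions, including versions for links and tangles.
The $P_{ij}$ are of this kind, and our contribution is their completeness.
Following Milnor, we regard the last component as a word.
The new step is to determine enough relations among such words when the group in which they live depends on the diagram of the other components (Theorem~\ref{th-rel}).

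We do not obtain a classification for four or more components.
Section~\ref{sec-n} shows that the structure grows more complicated with each additional component.

\section{Preliminaries}
A {\em Gauss diagram} consists of $n$ ordered, oriented intervals, called {\em strands}, and finitely many arrows with distinct ends on them.
An arrow $e$ represents a classical crossing.
It points from the over-passage to the under-passage and has a sign $\e(e)=\pm1$.
Virtual string links are Gauss diagrams modulo the Reidemeister moves R1--R3, and virtual links are obtained by using circles instead of intervals~\cite{GPV}.
A {\em self-arrow} has both ends on one strand.
{\em Sv-equivalence}, written $\sim$, is generated by R1--R3 and the deletion of self-arrows.

If $e$ joins strands $i\neq j$, we write $e_i$ for its end on strand $i$, and put
\[
\eta_{ij}(e)=\begin{cases}\e(e)&\text{if $e$ points from $i$ to $j$},\\ -\e(e)&\text{if $e$ points from $j$ to $i$}.\end{cases}
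\]
This is the intersection sign of the two strands at the crossing.
We use the same notation for an arrow joining two disjoint segments of strands.

The move R1 adds a self-arrow.
The move R2 adds a {\em cancelling pair}: two arrows of opposite signs with adjacent tails and adjacent heads.
For R3, take disjoint segments $1,2,3$ and arrows $e,f,g$ joining the pairs $12$, $13$, $23$, with no other ends on these segments.
Put $o_1=1$ if $e_1$ precedes $f_1$, $o_2=1$ if $e_2$ precedes $g_2$, and $o_3=1$ if $f_3$ precedes $g_3$; in the opposite cases the value is $-1$.
The move exchanges the two ends on each segment.
It is allowed exactly when the arrows do not form an oriented cycle and
\begin{equation}\label{eq-R3}
o_1\eta_{12}(e)\eta_{13}(f)=o_2\eta_{12}(e)\eta_{23}(g)=o_3\eta_{13}(f)\eta_{23}(g).
\end{equation}
Indeed, \eqref{eq-R3} holds for the positive braid relation, and its sixteen solutions arise from that one by reversing segments and reflecting the plane.

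The {\em move C} exchanges two adjacent ends on a strand $j$, provided that the other ends of both arrows lie on one strand $i\neq j$ (cf.~\cite{ABMW1}).

\begin{lemma}\label{lem-moves}
On diagrams without self-arrows, sv-equivalence is generated by R2 between two distinct strands, R3 among three distinct strands, and C.
\end{lemma}

\begin{proof}
Delete all self-arrows from a sequence of moves.
Each move becomes trivial or one of the listed moves, an R3 move on strands $i,i,j$ becoming C.
Conversely, to perform C, add a self-arrow of strand $i$ with its ends next to the two given ends on that strand.
Choose its direction so that no oriented cycle appears, and choose the sides on which its ends lie so that \eqref{eq-R3} holds.
Apply R3 and delete the self-arrow.
\end{proof}

From now on self-arrows are deleted unless stated otherwise.
Let $r_{ij}$ be the diagram with a single positive arrow from $i$ to $j$.
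Under stacking, the $r_{ij}$ generate the group of virtual pure braids.
We write $[x,y]=xyx^{-1}y^{-1}$.

\section{Index polynomials and Milnor numbers}
In Sections 3--6 we take $n=3$, and $\{i,j,k\}=\{1,2,3\}$.
For a point $p$ on strand $i$, let $h_k(p)$ be the sum of $\eta_{ki}(f)$ over the arrows $f$ joining $i$ and $k$ such that $f_i$ precedes $p$.

\begin{definition}
The {\em index} of an arrow $e$ from $i$ to $j$ is $\ind(e)=h_k(e_i)-h_k(e_j)$.
We put
\[
P_{ij}(t)=\sum_{e\colon i\to j}\e(e)\,t^{\ind(e)},\qquad \lambda_{ij}=P_{ij}(1),\qquad \ell_{ij}=\lambda_{ij}-\lambda_{ji}.
\]
\end{definition}

We recall the Milnor numbers of a diagram $D$ from~\cite{M57,MWY}.
Assign a generator $x_i$ to strand $i$.
The partial longitude at a point $p$ is the product, over the heads preceding $p$ on its strand, of the elements $(v^{-1}x_iv)^{\e}$.
Here $\e$ is the sign of the arrow, $i$ is the strand of its tail, and $v$ is the partial longitude at that tail.
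This recursion determines Magnus expansions under $x_i\mapsto1+X_i$.
Then $\mu_D(j_1\ldots j_sj)$ is the coefficient of $X_{j_1}\cdots X_{j_s}$ in the full longitude of strand $j$, corrected by a power of $x_j$ if there are self-arrows.

Put $\mu=\mu_D(123)$.
Expanding up to degree two gives
\begin{equation}\label{eq-mu}
\mu=\langle13,23\rangle_3+\langle21,13\rangle_1-\langle12,23\rangle_2 .
\end{equation}
Here $\langle13,23\rangle_3$ is the sum of $\e(e)\e(f)$ over the arrows $e\colon1\to3$ and $f\colon2\to3$ such that $e_3$ precedes $f_3$, and the other terms are read in the same way.

\begin{theorem}\label{th-inv}
The polynomials $P_{ij}$ and the number $\mu$ are invariants of sv-equivalence of virtual string links.
They satisfy
\begin{equation}\label{eq-rel}
\sum_{i\neq j}P_{ij}'(1)=\ell_{12}\ell_{31}+\ell_{23}\ell_{12}+\ell_{31}\ell_{23}.
\end{equation}
\end{theorem}

\begin{proof}
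For $\mu$, see~\cite[Corollary 7.2]{MWY}.
The move C changes no index.
A cancelling pair consists of two arrows of equal index and changes no other index.
An R3 move changes $h_3(e_1)$ by $o_1\eta_{31}(f)$ and $h_3(e_2)$ by $o_2\eta_{32}(g)$.
These are equal by \eqref{eq-R3}, so $\ind(e)$ is unchanged.
The same holds for $f$ and $g$ by symmetry.

The left side of \eqref{eq-rel} is the sum of $\eta_{ij}(e)h_k(e_i)$ over all ends $e_i$, where $j$ is the other strand of $e$.
Consider an arrow $e$ joining $i,j$ and an arrow $f$ joining $i,k$.
Whichever of $e_i$ and $f_i$ comes first, this pair contributes $\eta_{ij}(e)\eta_{ki}(f)$.
So strand $i$ contributes $\ell_{ij}\ell_{ki}$.
\end{proof}

Let $D^{(k)}$ be obtained from $D$ by changing crossings so that strand $k$ passes over the other two strands.

\begin{proposition}\label{prop-lift}
For any diagram $D$, possibly with self-arrows,
\[
P_{ij}\bigl((1+X)^{-1}\bigr)=\sum_{s\geq0}\mu_{D^{(k)}}(\underbrace{k\ldots k}_{s}\,i\,j)\,X^s .
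\]
\end{proposition}

\begin{proof}
In $D^{(k)}$, set $X_j=0$ and discard the terms of degree at least two in $X_i$.
A tail on strand $k$ contributes $x_k^{\pm1}$.
Modulo $X_i$, the partial longitude at a point $p$ of strand $i$ or $j$ is therefore $x_k^{h_k(p)}$.
Hence the part of the $j$th longitude that is linear in $X_i$ is
\[
\sum_{e\colon i\to j}\e(e)\,(1+X_k)^{-\ind(e)}X_i\,(1+X_k)^{\ind(e)+\ell_{kj}} .
\]
Now take the monomials ending in $X_i$.
\end{proof}

The definition and \eqref{eq-mu} give the following formulas for a stacking product $D\widetilde D$, where tildes mark the invariants of $\widetilde D$:
\begin{equation}\label{eq-prod}
\begin{split}
P_{ij}(D\widetilde D)&=P_{ij}+t^{\ell_{ki}-\ell_{kj}}\widetilde P_{ij},\\
\mu(D\widetilde D)&=\mu+\widetilde\mu+\lambda_{13}\widetilde\lambda_{23}+\lambda_{21}\widetilde\lambda_{13}-\lambda_{12}\widetilde\lambda_{23}.
\end{split}
\end{equation}

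\begin{example}\label{ex}
Let $B_1=[r_{13},r_{12}]$ and $B_{s+1}=[r_{13},B_s]$.
These braids are trivial as welded string links, because $r_{12}$ and $r_{13}$ commute in the welded setting.
By \eqref{eq-prod}, $P_{12}(B_s)=(t^{-1}-1)^s$.
So they are pairwise sv-inequivalent as virtual string links.
\end{example}

We will need to create arrows of prescribed index.

\begin{lemma}\label{lem-pair}
Let $q\in\Z$.
After adding cancelling pairs that involve strand $k$, one can add a cancelling pair of arrows from $i$ to $j$ of index $q$.
Its two ends on a prescribed one of the strands $i,j$ can be made the first two ends of that strand, in either order.
The indices of the old arrows do not change.
\end{lemma}

\begin{proof}
On the other one of the strands $i,j$, nested cancelling pairs with strand $k$ produce a point at which $h_k$ takes any given value.
Attach the new pair there.
\end{proof}

\section{The third strand as a word}
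A {\em frame} $\Phi$ is a Gauss diagram on strands $1$ and $2$ without self-arrows.
If it has $m$ arrows, their ends cut each strand into {\em semi-arcs}, numbered $0,\ldots,m$.
For $\tau\in\{o,u\}$, we introduce a {\em $1$-letter} $a_s^\tau$ for the $s$th semi-arc of strand $1$, and a {\em $2$-letter} $b_s^\tau$ for the $s$th semi-arc of strand $2$.

A word $w$ in these letters determines a diagram $D(\Phi,w)$ by listing the ends along strand $3$.
The entry $(a_s^\tau)^{\pm1}$ is an arrow joining strand $3$ to the semi-arc of $a_s^\tau$, with $\eta_{31}=\pm1$.
Strand $3$ passes over if $\tau=o$ and under if $\tau=u$.
The $2$-letters are read in the same way.
By the move C, the order of the new ends within one semi-arc is irrelevant.
Every three-component diagram is of the form $D(\Phi,w)$.

Call a word $r$ {\em valid} if $D(\Phi,w_1rw_2)\sim D(\Phi,w_1w_2)$ for all words $w_1,w_2$.
Free cancellations are valid by R2, so the valid words form a normal subgroup of the free group on the letters.
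Let $\Pi(\Phi)$ be the quotient.
Words that are equal in $\Pi(\Phi)$ give sv-equivalent diagrams.

By the move C on strand $3$, the $1$-letters generate an abelian subgroup $A$ of $\Pi(\Phi)$, and the $2$-letters generate an abelian subgroup $B$.
Let $A_0$ be generated by the elements $x^{-1}y$ for $1$-letters $x,y$, and define $B_0$ similarly.

Let $e$ be an arrow of $\Phi$, and write $\eta(e)=\eta_{12}(e)$.
Suppose that $e$ separates the semi-arcs $s-1,s$ of strand $1$ and the semi-arcs $q-1,q$ of strand $2$.
Call $(\tau,\sigma)$ {\em admissible} for $e$, except for $(o,u)$ when $e$ points from $1$ to $2$, and except for $(u,o)$ when $e$ points from $2$ to $1$.
The excluded pairs are those that give oriented cycles.
For admissible $(\tau,\sigma)$, the move R3 gives
\[
a_{s-1}^\tau b_{q-1}^\sigma=b_q^\sigma a_s^\tau\quad(\eta(e)=1),\qquad
b_{q-1}^\sigma a_{s-1}^\tau=a_s^\tau b_q^\sigma\quad(\eta(e)=-1).
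\]
We write both relations as
\begin{equation}\label{eq-cross}
a_s^\tau=L_e^\sigma\,a_{s-1}^\tau\,R_e^\sigma,\qquad
(L_e^\sigma,R_e^\sigma)=\begin{cases}\bigl((b_q^\sigma)^{-1},\,b_{q-1}^\sigma\bigr)&(\eta(e)=1),\\ \bigl(b_{q-1}^\sigma,\,(b_q^\sigma)^{-1}\bigr)&(\eta(e)=-1).\end{cases}
\end{equation}
Finally, put
\[
\alpha_e=(a_{s-1}^o)^{-1}a_s^o,\quad \beta_e=(b_{q-1}^o)^{-1}b_q^o,\quad \bar a=(a_0^o)^{-1}a_0^u,\quad \bar b=(b_0^o)^{-1}b_0^u .
\]

The following relations are the heart of the classification.

\begin{theorem}\label{th-rel}
In $\Pi(\Phi)$ the following hold, as do the statements obtained by exchanging strands $1$ and $2$.
\begin{enumerate}
\item Every conjugate of an element of $A_0$ by an element of $B$ commutes with $A$.
\item Every $\alpha_e$ commutes with $\bar b$.
\item Every $\alpha_e$ commutes with $\beta_e$.
\end{enumerate}
\end{theorem}

The proof changes the frame in two ways, first by reordering it and then by enlarging it.
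For an arbitrary set $S$ of arrows of $\Phi$, define
\[
a_S^\tau=\Bigl(\prod_{e\in S}L_e^\tau\Bigr)\,a_0^\tau\,\Bigl(\prod_{e\in S}R_e^\tau\Bigr)\in\Pi(\Phi).
\]
Since $(\tau,\tau)$ is always admissible, the letter $a_s^\tau$ equals $a_S^\tau$ when $S$ consists of the first $s$ arrows along strand $1$.
In particular, $\Pi(\Phi)$ is generated by $B$, $a_0^o$ and $a_0^u$.

\begin{lemma}\label{lem-nested}
\begin{enumerate}
\item If $S\subset S'$, then $a_S^\tau$ and $a_{S'}^{\tau'}$ commute for all $\tau,\tau'$.
\item If $e\notin S$ and $(\tau,\sigma)$ is admissible for $e$, then $a_{S\cup\{e\}}^\tau=L_e^\sigma a_S^\tau R_e^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi'$ be obtained from $\Phi$ by permuting the ends on strand $1$.
Call a word {\em basic} if it involves only $2$-letters and $a_0^o,a_0^u$.
For a basic word $w$, the diagrams $D(\Phi,w)$ and $D(\Phi',w)$ are related by C moves on strand $1$.
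In either frame every word is equal to a basic one, so validity can be tested with basic $w_1,w_2$.
Hence the same basic words are valid for $\Phi$ and for $\Phi'$.
This identifies $\Pi(\Phi)$ with $\Pi(\Phi')$, preserving all $a_S^\tau$.

For (1), choose $\Phi'$ so that $S$ and $S'$ are initial sets along strand $1$.
The two elements are then $1$-letters.
For (2), make $S$ and $S\cup\{e\}$ initial and use \eqref{eq-cross}.
\end{proof}

\begin{lemma}\label{lem-central}
Let $e,f$ be consecutive along strand $2$, separating the semi-arcs $q-1,q,q+1$, and suppose that $\eta(e)=-\eta(f)$.
Then $\theta^\sigma=(b_{q-1}^\sigma)^{-1}b_{q+1}^\sigma$ is central in $\Pi(\Phi)$.
Moreover, $a_{S\cup\{e,f\}}^\sigma=a_S^\sigma(\theta^\sigma)^{-1}$ whenever $e,f\notin S$.
\end{lemma}

\begin{proof}
One of $L_e^\sigma L_f^\sigma$ and $R_e^\sigma R_f^\sigma$ is trivial, and the other is $(\theta^\sigma)^{-1}$.
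Thus $a_{S\cup\{e,f\}}^\sigma$ is the product of $a_S^\sigma$ and $(\theta^\sigma)^{-1}$ in some order.
Taking $S=\emptyset$, we see from Lemma~\ref{lem-nested}(1) that $\theta^\sigma$ commutes with $a_0^o$ and $a_0^u$.
It also commutes with $B$, so it is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rel}]
Enlarge $\Phi$ to a frame $\Phi^+$ by adding cancelling pairs, one after another in chosen semi-arcs of strand $2$, and after all ends of $\Phi$ on strand $1$.
Identify each semi-arc of $\Phi$ with its first piece in $\Phi^+$, and call the corresponding letters {\em old}.
For a word $w$ in old letters, $D(\Phi^+,w)\sim D(\Phi,w)$ by R2.
Therefore an identity among old letters that holds in $\Pi(\Phi^+)$ also holds in $\Pi(\Phi)$.
We work in $\Pi(\Phi^+)$, adding as many pairs as needed.

Let $x=a_S^\tau$ and $y=a_{S'}^{\tau'}$ with $S\subset S'$, and put $\gamma=x^{-1}y=yx^{-1}$.
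Let $f\notin S'$ be an arrow for which $(\tau,\sigma)$ and $(\tau',\sigma)$ are admissible.
By Lemma~\ref{lem-nested}, the elements
\[
x'=a_{S\cup\{f\}}^\tau=L_f^\sigma xR_f^\sigma,\qquad y'=a_{S'\cup\{f\}}^{\tau'}=L_f^\sigma yR_f^\sigma
\]
commute.
Computing $(x')^{-1}y'=y'(x')^{-1}$ in both ways gives
\begin{equation}\label{eq-key}
(x')^{-1}y'=(R_f^\sigma)^{-1}\gamma R_f^\sigma=L_f^\sigma\gamma(L_f^\sigma)^{-1}.
\end{equation}
Suppose that $f$ is the first arrow, along strand $2$, of a new pair in the semi-arc of an old letter $b=b_q^\sigma$.
By Lemma~\ref{lem-central}, the letter with superscript $\sigma$ just before $f$ is $b$ times a central element.
This letter is $R_f^\sigma$ if $\eta(f)=1$, and is $L_f^\sigma$ if $\eta(f)=-1$.
Hence
\begin{equation}\label{eq-conj}
(x')^{-1}y'=b^{-\eta(f)}\gamma\, b^{\eta(f)}.
\end{equation}

(1) The group $A_0$ is generated by the elements $\gamma$ for which $x,y$ are old letters and $|S'\setminus S|\leq1$.
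For either value of $\sigma$, there is a direction of $f$ making both $(o,\sigma)$ and $(u,\sigma)$ admissible, and $\eta(f)$ can be chosen freely.
Apply \eqref{eq-conj} repeatedly, each time with a fresh pair.
It follows that the conjugate of $\gamma$ by any word in old $2$-letters has the form
\[
\gamma'=(a_{S\cup F}^\tau)^{-1}a_{S'\cup F}^{\tau'}
\]
for a set $F$ of new arrows.

Let $a_U^\rho$ be an old $1$-letter.
Then $U\subset S$ or $U\supset S'$.
In the first case it commutes with $\gamma'$ by Lemma~\ref{lem-nested}(1).
In the second case, let $\overline F$ be the union of the new pairs that meet $F$.
Then $a_{U\cup\overline F}^\rho$ commutes with $\gamma'$ by the same lemma, and it differs from $a_U^\rho$ by a central element by Lemma~\ref{lem-central}.

(2) Take $\gamma=\alpha_e$, so that $\tau=\tau'=o$.
Place the new pair in the semi-arc $0$, with $f$ pointing from $2$ to $1$.
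Both $(o,o)$ and $(o,u)$ are admissible for $f$, and $x',y'$ do not depend on $\sigma$.
By \eqref{eq-conj}, conjugation by $b_0^o$ and by $b_0^u$ have the same effect on $\alpha_e$.

(3) Add a single pair in the semi-arc following $e$ on strand $2$, with $\eta(f)=-\eta(e)$.
By \eqref{eq-key}, $\alpha_e$ commutes with $R_f^oL_f^o=\beta_f^{-1}$.
By Lemma~\ref{lem-central}, $\beta_e\beta_f$ is central.
So $\alpha_e$ commutes with $\beta_e$.

The definition of $\Pi(\Phi)$ is symmetric in strands $1$ and $2$, which gives the remaining statements.
\end{proof}

\section{Classification of virtual string links}

\begin{theorem}\label{th-string}
\begin{enumerate}
\item Two three-component virtual string links are sv-equivalent if and only if they have the same six polynomials $P_{ij}$ and the same Milnor number $\mu(123)$.
\item Any six polynomials in $\Z[t^{\pm1}]$ satisfying \eqref{eq-rel}, together with any integer, are the invariants of a virtual string link.
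\end{enumerate}
\end{theorem}

Call a frame {\em ordered} if it is nonempty and its arrows $e_1,\ldots,e_m$ occur in this order on both strands.
In this section, subscripts on $e$ number these arrows.

\begin{proposition}\label{prop-frame}
Suppose that $D$ and $D'$ have the same $P_{12}$ and the same $P_{21}$.
Then $D\sim D(\Phi,w)$ and $D'\sim D(\Phi,w')$ for one ordered frame $\Phi$, each of whose arrows has the same index in both diagrams.
\end{proposition}

\begin{proof}
For each direction and each index, the signed number of arrows joining strands $1$ and $2$ is the same in $D$ and $D'$.
By Lemma~\ref{lem-pair}, we may therefore assume that these arrows form nonempty sets which correspond bijectively, preserving direction, sign and index.

Using \eqref{eq-cross}, move every arrow joining strands $1$ and $3$ to the semi-arc $0$ of strand $1$.
Then reorder the frame along strand $1$ by C moves.
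These moves preserve the index of each arrow of the frame.
Treating strand $2$ in the same way, we obtain any prescribed orders on both strands.
\end{proof}

Fix an ordered frame $\Phi$, and write $\Pi=\Pi(\Phi)$.
Let $\Pi_r$ be the subgroup generated by the letters with subscript at most $r$.
For a word $w$ and $1\leq r\leq m$, let $\kappa_r(w)$ be the exponent sum of the $1$-letters with subscript at least $r$, minus that of the $2$-letters with subscript at least $r$.
In $D(\Phi,w)$, the total exponent sums of the $1$-letters and $2$-letters are $\ell_{31}$ and $\ell_{32}$.
Thus
\begin{equation}\label{eq-kappa}
\ind(e_r)=\pm\bigl(\ell_{31}-\ell_{32}-\kappa_r(w)\bigr),
\end{equation}
where the sign depends only on the direction of $e_r$.

The two total exponent sums are homomorphisms on $\Pi$ by Theorem~\ref{th-inv}.
So is each $\kappa_r$.
To see this, insert a valid word into a word for which the indices of $e_1,\ldots,e_m$ are very far apart.
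As $P_{12}$ and $P_{21}$ are unchanged, each of these indices is unchanged.

\begin{proposition}\label{prop-kappa}
If $w\in\Pi$ satisfies $\kappa_r(w)=0$ for all $r$, then $w\in\Pi_0$.
\end{proposition}

\begin{proof}
It suffices to show that $\Pi_r\cap\ker\kappa_r=\Pi_{r-1}$.
Put $\alpha=\alpha_{e_r}$ and $\beta=\beta_{e_r}$.
They commute by Theorem~\ref{th-rel}(3).
With $a=a_{r-1}^o$ and $b=b_{r-1}^o$, the relation \eqref{eq-cross} gives
\begin{equation}\label{eq-c}
c:=\alpha\beta=\begin{cases}b^{-1}aba^{-1}&(\eta(e_r)=1),\\ a^{-1}bab^{-1}&(\eta(e_r)=-1).\end{cases}
\end{equation}
In particular, $c\in\Pi_{r-1}$.

The element $\alpha$ commutes with all $1$-letters.
Since $\beta$ commutes with $c$ and with all $2$-letters, $\alpha^{\pm1}$ conjugates each $2$-letter as $c^{\pm1}$ does.
Hence $\alpha$ normalizes $\Pi_{r-1}$.
The group $\langle\alpha\rangle\Pi_{r-1}$ contains $a_r^o=a\alpha$ and $b_r^o=b\beta$.
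The other two admissible pairs in \eqref{eq-cross} show that it contains $a_r^u$ and $b_r^u$.
So it equals $\Pi_r$.
Finally, $\kappa_r(\alpha)=1$ and $\kappa_r$ vanishes on $\Pi_{r-1}$.
\end{proof}

Now put $a=a_0^o$, $b=b_0^o$, $\alpha=\alpha_{e_1}$, $\beta=\beta_{e_1}$ and $z=[\bar a,\bar b]$.
For $x,y\in\Pi$ and $f=\sum c_qt^q$, write $x^{f(y)}=\prod_q(y^qxy^{-q})^{c_q}$, in increasing order of $q$.

\begin{proposition}\label{prop-normal}
Let $w\in\Pi_0$ have both total exponent sums zero.
Then
\begin{equation}\label{eq-normal}
w=\bar a^{f_1(b)}\,\alpha^{f_2(b)}\,\bar b^{\,g_1(a)}\,\beta^{g_2(a)}\,z^N
\end{equation}
in $\Pi$, for some $f_1,f_2,g_1,g_2\in\Z[t^{\pm1}]$ and $N\in\Z$.
\end{proposition}

\begin{proof}
Let $\widehat A$ be generated by the conjugates of $A_0$ by elements of $B$.
By Theorem~\ref{th-rel}(1) it is centralized by $A$, and hence it is normal in $\Pi$.
Its centralizer is then normal and contains $A$, so $\widehat A$ is abelian.
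Define $\widehat B$ symmetrically.
The group $\widehat A\cap\widehat B$ is centralized by $A$ and by $B$, so it is central.
It contains $[\widehat A,\widehat B]$.

Consequently, the commutator $[x,y]$ is multiplicative in $x\in\widehat A$ and in $y\in\widehat B$.
It is unchanged when $x$ is conjugated by $b$, since $b$ centralizes $y$.
Likewise, it is unchanged when $y$ is conjugated by $a$.
By Theorem~\ref{th-rel}(2) and (3),
\[
[\alpha,\bar b]=[\bar a,\beta]=[\alpha,\beta]=1 .
\]
It follows that the elements \eqref{eq-normal} form a subgroup $K$, normalized by $a$ and $b$.
It contains $\bar a$ and $\bar b$, and $a$ commutes with $b$ modulo $K$ by \eqref{eq-c}.
Thus every element of $\Pi_0$ lies in some coset $Ka^pb^q$.
Here $p$ and $q$ are its total exponent sums.
\end{proof}

\begin{lemma}\label{lem-effect}
Let $w$ be the word \eqref{eq-normal}, and put $\eta=\eta(e_1)$.
Passing from $D(\Phi,w_0)$ to $D(\Phi,ww_0)$ changes the invariants by
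\begin{align*}
\Delta P_{13}&=-f_1(t),&\Delta P_{31}&=-f_1(t^{-1})+(t^{\eta}-1)f_2(t^{-1}),\\
\Delta P_{23}&=-g_1(t),&\Delta P_{32}&=-g_1(t^{-1})+(t^{-\eta}-1)g_2(t^{-1}).
\end{align*}
The indices of $e_2,\ldots,e_m$ do not change.
If $w=z^N$, then no polynomial changes and $\Delta\mu=N$.
\end{lemma}

\begin{proof}
Let $h(s)$ be the value of $h_2$ on the $s$th semi-arc of strand $1$, so that $h(0)=0$ and $h(1)=-\eta$.
Consider a $1$-letter preceded in the word by $2$-letters of total exponent $q$.
The letter $a_s^o$ contributes $t^{-q-h(s)}$ to $P_{31}$, and $a_s^u$ contributes $-t^{q+h(s)}$ to $P_{13}$.
Inverse letters contribute the negatives.
The rule for $2$-letters is symmetric.

Each of $\bar a,\alpha,\bar b,\beta$ has both total exponent sums zero.
So the contributions of the conjugating letters in \eqref{eq-normal} cancel, those of $z$ cancel, and those of $w_0$ are unchanged.
This gives the four formulas.
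The statement on indices follows from \eqref{eq-kappa}.

The letters with superscript $u$ in $z$ spell $[a_0^u,b_0^u]$.
This word contributes $1$ to the first term of \eqref{eq-mu} and nothing to the others.
Since each letter has exponent sum zero in $z$, there are no cross terms with the rest of the word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-string}]
(1) Necessity is Theorem~\ref{th-inv}.
Suppose that two diagrams have the same invariants.
By Proposition~\ref{prop-frame}, we may write them as $D(\Phi,w_0)$ and $D(\Phi,ww_0)$, with the same index for every $e_r$.
Both total exponent sums of $w$ vanish, and \eqref{eq-kappa} gives $\kappa_r(w)=0$ for all $r$.
By Propositions~\ref{prop-kappa} and~\ref{prop-normal}, we may replace $w$ by a word \eqref{eq-normal}.
Lemma~\ref{lem-effect} gives first $f_1=g_1=0$, then $f_2=g_2=0$, and finally $N=0$.
Hence $w=1$ in $\Pi$, and the diagrams are sv-equivalent.

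(2) Take an ordered frame whose arrows correspond to the signed monomials of the prescribed $P_{12}$ and $P_{21}$, adding a cancelling pair if there are none.
By \eqref{eq-kappa}, there is a word $w_0$ giving these arrows the required indices and having the required sums $\ell_{31}$ and $\ell_{32}$.
The corrections still needed satisfy $\Delta P_{13}(1)=\Delta P_{31}(1)$ and $\Delta P_{23}(1)=\Delta P_{32}(1)$.
By Lemma~\ref{lem-effect}, they are achieved by some $f_1,f_2,g_1,g_2$.

This step can affect $P_{12}$ and $P_{21}$ only through the index of $e_1$.
Both the resulting diagram and the prescribed polynomials satisfy \eqref{eq-rel}, so that index is unchanged.
A power of $z$ now adjusts $\mu$.
\end{proof}

\begin{corollary}
Every three-component virtual string link is sv-equivalent to a virtual pure braid.
The sv-equivalence classes form a group which is metabelian and not nilpotent.
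\end{corollary}

\begin{proof}
Multiplying by a braid, we may assume that all $\lambda_{ij}$ vanish.
On such diagrams the invariants are additive, by \eqref{eq-prod}.
They lie in the abelian group $V$ of tuples with $P_{ij}(1)=0$ and $\sum P_{ij}'(1)=0$.
It suffices to realize generators of $V$ by braids.

The word $z$ over the empty frame gives a braid with all $P_{ij}=0$ and $\mu=1$.
Next take two generators $r_{ij}$ on different pairs of strands.
Their commutator has exactly two nonzero polynomials, in the corresponding positions.
By \eqref{eq-rel}, these are $\pm t^p(t-1)$ and $\mp t^q(t-1)$ for some $p,q$.
Conjugation by a braid multiplies $P_{ij}$ by $t^{\ell_{ki}-\ell_{kj}}$, where the $\ell$'s are those of the conjugating braid.
Thus $p$ and $q$ can be varied independently.
These elements generate $V$.

The classes therefore form a group, which is an extension of $\Z^6$ by $V$.
It is not nilpotent by Example~\ref{ex}.
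\end{proof}

Two virtual string links are {\em concordant} if they are related by Reidemeister moves, births, deaths and saddles that trace out one disk for each strand.
All Milnor numbers are invariants of this relation, and even of welded concordance; see~\cite{Col} and~\cite[Corollary 3.7]{AMY}, and~\cite{C} for closed links.

\begin{corollary}
Concordant three-component virtual string links are sv-equivalent.
\end{corollary}

\begin{proof}
Let $D$ and $D'$ be concordant.
At each stage of the concordance, lift the components belonging to the $k$th disk above the others, keeping all remaining crossings.
This takes Reidemeister moves to Reidemeister moves, so $D^{(k)}$ and $(D')^{(k)}$ are concordant.
By Proposition~\ref{prop-lift}, $D$ and $D'$ have the same $P_{ij}$.
They also have the same $\mu$, so Theorem~\ref{th-string} applies.
\end{proof}

\section{Change of a base point system}
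Cutting a virtual link diagram at one base point on each component gives a string link diagram.
Two links are sv-equivalent exactly when the resulting string link diagrams are related by sv-equivalences and by moving base points past ends of arrows.

The numbers $\lambda_{ij}$ do not depend on the base points.
Put $d_{ij}=\gcd(\ell_{ki},\ell_{kj})$, and let $J_{ij}$ be the ideal of $\Z[t^{\pm1}]$ generated by $(t-1)(t^{d_{ij}}-1)$.
On
\[
M=\Bigl(\bigoplus_{i\neq j}\Z[t^{\pm1}]/J_{ij}\Bigr)\oplus\Z
\]
we define twelve substitutions, each fixing the entries that are not listed:
\begin{align*}
T_{ij}&\colon(P_{ij},P_{ik},P_{ki},\mu)\longmapsto(P_{ij}+t^{\ell_{ki}}-1,\ tP_{ik},\ t^{-1}P_{ki},\ \mu+c_{ij}),\\
H_{ij}&\colon(P_{ij},P_{jk},P_{kj},\mu)\longmapsto(P_{ij}+t^{-\ell_{kj}}-1,\ t^{-1}P_{jk},\ tP_{kj},\ \mu+c'_{ij}).
\end{align*}
The constants are
\[
c_{13}=\lambda_{21},\quad c_{23}=-\lambda_{12},\quad c'_{12}=-c'_{13}=\lambda_{23},\quad c'_{23}=-c'_{21}=\lambda_{13},
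\]
and all the others are zero.
Multiplication by $t$ fixes the added terms modulo $J_{ij}$.
So the substitutions commute, and they define an action of $\Z^{12}$ on $M$.

\begin{theorem}\label{th-link}
Two three-component virtual links are sv-equivalent if and only if they have the same numbers $\lambda_{ij}$ and their tuples $((P_{ij}),\mu)$ lie in the same $\Z^{12}$-orbit of $M$.
This condition is decidable.
\end{theorem}

\begin{proof}
Let $e$ be an arrow from $i$ to $j$, of sign $\e$ and index $q$.
Suppose that its tail is the first end on strand $i$, and move the base point past it.
Then $h_k(e_i)$ changes from $0$ to $\ell_{ki}$, and $h_j$ increases by $\e$ at all other ends on strand $i$.
So $P_{ij}$ gains $\e t^q(t^{\ell_{ki}}-1)$, while $P_{ik}$ and $P_{ki}$ are multiplied by $t^{\e}$ and $t^{-\e}$.
By \eqref{eq-mu}, $\mu$ gains $\e c_{ij}$.
On $M$ this is $T_{ij}^{\e}$.
Similarly, moving a base point past the head of $e$ adds $\e t^q(t^{-\ell_{kj}}-1)$ to $P_{ij}$, and induces $H_{ij}^{\e}$.
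This proves necessity.

By Lemma~\ref{lem-pair}, each of these changes can be performed on any sv-equivalence class, for any $\e$ and $q$.
Performing the change with $(\e,q)=(1,p+1)$ and then with $(-1,p)$ adds
\[
t^p(t-1)(t^{\ell_{ki}}-1)\quad\text{or}\quad t^p(t-1)(t^{-\ell_{kj}}-1)
\]
to $P_{ij}$ and changes nothing else.
These elements generate $J_{ij}$ additively.
Hence, if two tuples lie in one orbit, we can make them equal by such changes.
Theorem~\ref{th-string} then shows that the links are sv-equivalent.

For decidability, write $d=d_{ij}$.
An element $\nu\in\Z^{12}$ acts on $P_{ij}$ by $P\mapsto t^sP+c(t^d-1)$, where $s$ and $c$ are linear in $\nu$.
It adds to $\mu$ a linear function of $\nu$.
If $d=0$ and $P\neq0$, at most one value of $s$ gives the required polynomial.
If $d\neq0$, then $t^dP\equiv P+P(1)(t^d-1)\pmod{J_{ij}}$, so the condition on $\nu$ is linear once $s$ is fixed modulo $d$.
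The question thus reduces to finitely many systems of linear equations over $\Z$.
\end{proof}

The answer is simplest when the linking numbers are symmetric, as they are for classical links.

\begin{corollary}
Three-component virtual links with $\lambda_{ij}=\lambda_{ji}$ for all $i,j$ are classified up to sv-equivalence by
\begin{enumerate}
\item the three pairs $(P_{ij},P_{ji})$ with $i<j$, each up to multiplication by $(t^s,t^{-s})$ for $s\in\Z$, and
\item the residue of $\mu(123)$ modulo $\gcd(\lambda_{12},\lambda_{13},\lambda_{23})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here all $\ell_{ij}$ and $J_{ij}$ vanish.
Each substitution shifts one pair and preserves the residue of $\mu$, and each pair is shifted by some substitution.
The products $T_{13}H_{31}$, $T_{31}H_{13}$ and $T_{32}H_{23}$ fix the polynomials and add $\lambda_{21}$, $-\lambda_{23}$ and $\lambda_{13}$ to $\mu$.
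\end{proof}

In particular, the closures of the braids in Example~\ref{ex} are pairwise sv-inequivalent, although all of them are trivial as welded links.

\section{More than three components}\label{sec-n}
Let $W_{n+1}$ be the trivial group, and for $k\leq n$ let $W_k=\Z\wr W_{k+1}$ be the restricted wreath product.
Thus $W_k$ is generated by $W_{k+1}$ and an element $x_k$ whose conjugates in $W_k$ commute with one another.
The group $W_2$ has derived length $n-1$.

\begin{theorem}
In the group of virtual pure braids on $n$ strands modulo sv-equivalence, the subgroup generated by $r_{21},\ldots,r_{n1}$ surjects onto $W_2$.
In particular, the $(n-2)$nd derived subgroup of this group is nontrivial.
\end{theorem}

\begin{proof}
For a point $p$ on strand $i$, define $v(p)\in W_{i+1}$ by descending induction on $i$:
\[
v(p)=\prod_f\bigl(v(f_j)^{-1}x_j\,v(f_j)\bigr)^{\eta_{ji}(f)}.
\]
The product runs, in order, over the arrows $f$ joining strand $i$ to a strand $j>i$ such that $f_i$ precedes $p$.
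We check that the moves of Lemma~\ref{lem-moves} do not change $v$ outside the segments where they take place.

This is clear for R2.
A move C either changes no product or exchanges two commuting conjugates of one $x_j$.
For R3, number the segments $1,2,3$ in increasing order of their strands, and start from the side with $o_1=1$.
Only the product along segment $1$ needs checking.
Let $X$ be the conjugate of a generator attached to segment $3$, and let $Y$ be the one attached to the beginning of segment $2$.
Put $\eta=\eta_{31}(f)$ and $s=\eta_{21}(e)$.
By \eqref{eq-R3}, $\eta_{32}(g)=o_2\eta$.
If $o_2=1$, the move replaces $Y^sX^\eta$ by $X^\eta(X^{-\eta}YX^\eta)^s$.
If $o_2=-1$, it replaces $(X^\eta YX^{-\eta})^sX^\eta$ by $X^\eta Y^s$.
In both cases the product is unchanged.

The value of $v$ at the end of strand $1$ is therefore an invariant of sv-equivalence.
On a word in $r_{21},\ldots,r_{n1}$, it is the same word in $x_2,\ldots,x_n$.
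\end{proof}

Thus the group is not metabelian for $n\geq4$.
A classification in that range must use invariants beyond those of the form \eqref{eq-prod}, and it remains open.

\end{document}
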